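\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}

\begin{document}
\title{Linearisable Boundary Conditions for the KPII Equation on the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A boundary condition for an integrable equation is linearisable when it acts linearly on the spectral data. We classify the homogeneous, translation invariant conditions of this kind for KPII on the half-plane $y>0$, allowing nonlinear terms, derivatives of any order and antiderivatives in $x$. They are in one-to-one correspondence with the even or odd rational functions $f$, taken up to a constant factor. Exactly three contain no time derivative, namely $q_y=0$ and $q_y=\pm q_{xx}$. In particular, the Dirichlet condition is not linearisable. We then solve every linearisable problem that has no surface waves, globally in time and for real $L^2$ data of any size. For data in $L^2\cap L^{3/2}$ we obtain the large $t$ asymptotics: a wave of arbitrary amplitude is reflected exactly as in the linear theory.
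\end{abstract}

\section{Introduction}

Long, weakly two-dimensional waves on shallow water are modelled by the Kadomtsev-Petviashvili II (KPII) equation
\begin{equation}\label{kp}
q_t+6qq_x+q_{xxx}+3w_y=0,\qquad w_x=q_y .
\end{equation}
It is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\psi_y=\psi_{xx}+q\psi,\qquad \psi_t+M[q,w]\psi=0,\qquad M[q,w]=4\px^3+6q\px+3q_x+3w .
\end{equation}
On the whole plane, the inverse scattering transform goes back to \cite{ABF} and global well-posedness in $L^2$ to Bourgain \cite{Bo}. Scattering was proved for small data in \cite{HHK}, and recently for large localised data by Chen \cite{Ch}.

Mantzavinos and Fokas \cite{MF} applied the unified transform to KPII on the half-plane $\HH=\{(x,y):y>0\}$. Their representation of the solution contains both boundary values
\[
g(x,t)=q(x,0,t),\qquad h(x,t)=q_y(x,0,t),
\]
although only one relation between them can be prescribed. It also presupposes that a solution exists and that several integral equations are uniquely solvable. In one space dimension the unknown boundary values can be removed algebraically for the \emph{linearisable} boundary conditions \cite{Fo}. The open problems of \cite{MF} include finding such conditions for KPII, obtaining the large $t$ asymptotics, and treating data that are not small.

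The closest earlier work is that of Habibullin and Gudkova \cite{HG,GH,Ha}. They required a differential operator to conjugate the $t$-part of the Lax pair to its adjoint along the boundary. From operators of low order they found integrable conditions, among them $w=0$ and $w=\pm q_x$, and they constructed particular solutions by dressing. Further explicit solutions, including some for moving boundaries, appear in \cite{Ve,DT}. For the nonlinear Schr\"odinger equation a hierarchy of conditions with time derivatives is known \cite{CCRZ}. To our knowledge, there has been no classification for KPII, and none of these KPII problems has been solved for general data, except that the Neumann problem reduces to the whole plane by even reflection.

Our analysis has four steps.
\begin{enumerate}
\item \textit{The linearised problem.} The linear waves are $e^{\theta(p,r)}$, where
\begin{equation}\label{theta}
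\theta(p,r)=(p-r)x+(p^2-r^2)y-4(p^3-r^3)t .
\end{equation}
A boundary condition reflects such a wave into its mirror image, with a coefficient $R(p,r)$.

\item \textit{The classification.} We call a condition linearisable if the full nonlinear condition is satisfied once this linear law is imposed on the spectral data of the multi-soliton solutions (definition \ref{deflin}). This is equivalent to the usual test by higher symmetries (proposition \ref{symm}). Theorem \ref{class} shows that it forces
\[
R(p,r)=f(p)/f(r),\qquad f\ \text{rational, and even or odd},
\]
and that each such $f$ belongs to exactly one linearisable condition.

\item \textit{The solution of the initial-boundary value (IBV) problem.} Surface waves are absent precisely when $f$ is a polynomial with real zeros. For every such $f$ we extend the initial datum to the plane by solving $\deg f$ linear heat equations. The KPII evolution of this extension solves the IBV problem for all time and for all real $L^2$ data (theorem \ref{global}).

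\item \textit{The asymptotics.} The extension preserves $L^2\cap L^{3/2}$, so Chen's theorem applies to it. We deduce that $q$ approaches the same solution of the linearised half-plane problem as $t\to-\infty$ and as $t\to+\infty$ (theorem \ref{asym}).
\end{enumerate}

Testing integrability by the absence of newly created waves is in the spirit of Hirota's soliton condition and of \cite{ZS}. Step 2 uses the resonance of line solitons \cite{Mi}, much as fusion is used in the boundary bootstrap \cite{GZ}. Step 3 is a version in $2+1$ dimensions of the nonlinear method of images \cite{BT,DP}. It relies on the Miura-Darboux map of KPII, which was used for other purposes in \cite{KM,Po}.

\paragraph{Notations and Assumptions}
\begin{itemize}
\item For a pair $(p,r)$ we write
\[
\xi=p-r,\qquad a=p+r,\qquad \eta=\xi a,\qquad \omega=-\xi^3-3\xi a^2 ,
\]
so that $\theta=\xi x+\eta y+\omega t$. The mirror map $(p,r)\mapsto(-r,-p)$ changes the signs of $a$ and $\eta$, and fixes $\xi$ and $\omega$.
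\item Sections \ref{s2} and \ref{s3} are algebraic, over $\C$. In section \ref{s4} all solutions are real.
\item $H^\infty=\bigcap_k H^k$. The Fourier transform $\hat F(k_1,k_2)$ is unitary on $L^2(\R^2)$. A star denotes the formal transpose of a differential operator in $x$.
\item $\SSS_0(t)$ is the linear flow, i.e. the Fourier multiplier $e^{it(k_1^3-3k_2^2/k_1)}$.
\item We use Bourgain's theorem \cite{Bo}: KPII generates a norm preserving group $\SSS(t)$ on real $L^2(\R^2)$, and the solution depends continuously on its datum in $C([-T,T];L^2)$ for every $T$. Data in $H^\infty$ give solutions of the Duhamel equation in $C(\R;H^\infty)$. The flow commutes with $y\mapsto-y$.
\item In section \ref{sas} only, we use \cite[Theorem 1.1]{Ch}: for real $Q^0\in L^2(\R^2)\cap L^{3/2}(\R^2)$ there is a single $F$, with $\|F\|_2=\|Q^0\|_2$, such that $\|\SSS(t)Q^0-\SSS_0(t)F\|_2\to0$ as $t\to\pm\infty$.
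\end{itemize}

\section{The linearised KP equation}\label{s2}

\subsection{Boundary conditions}

A \emph{functional} of the boundary values is a formal series $\G[g,h]=\sum_{N\ge1}\G_N[g,h]$ of the following type. The term $N!\,\G_N$ is the diagonal of a symmetric $N$-linear form. This form sends the exponentials $(g_j,h_j)e^{\xi_jx+\omega_jt}$, $1\le j\le N$, to $e^{\sum(\xi_jx+\omega_jt)}$ times a \emph{symbol}, which is polynomial in the $\omega_j$ and rational in the $\xi_j$.

Functionals can be substituted into one another. They include every polynomial or power series without constant term that is built from $g$, $h$, $\partial_t$, $\px$ and $\px^{-1}$. Higher $y$-derivatives give nothing more, since \eqref{kp} eliminates them.

The linear part of $\G$ is $\ell=Ah+Bg$, where $A$ and $B$ have symbols in $\C(\xi)[\omega]$. We call the condition $\G=0$ \emph{admissible} if $A$ and $B$ are coprime in this ring. This excludes only a linear part that vanishes, or that results from applying a differential operator in $t$ to another one.

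Choose $\alpha,\beta\in\C(\xi)[\omega]$ with $\alpha A-\beta B=1$, and put $z=\alpha g+\beta h$. The change of unknowns $(g,h)\mapsto(\ell,z)$ is invertible over $\C(\xi)[\omega]$. Solving $\G=0$ for $\ell$ by iteration gives a unique \emph{normal form}
\begin{equation}\label{nf}
\ell=\F[z],\qquad \F=\F_2+\F_3+\cdots .
\end{equation}
Two conditions are \emph{equivalent} if they have the same normal form after one of them is multiplied by a nonzero element of $\C(\xi)$.

\subsection{The reflection coefficient}

The function $e^{\theta(p,r)}+Re^{\theta(-r,-p)}$ solves the linearised equation. It satisfies $\ell=0$ if and only if
\begin{equation}\label{R}
R=R(p,r)=\frac{A\eta+B}{A\eta-B}.
\end{equation}
Since $A$ and $B$ are polynomials in $a^2$ over $\C(\xi)$, neither $A\eta+B$ nor $A\eta-B$ vanishes identically, and
\begin{equation}\label{unit}
R(p,r)R(-r,-p)=1 .
\end{equation}
By coprimality, $R$ determines $(A,B)$ up to a factor in $\C(\xi)$.

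We say that the condition has \emph{surface waves} if, for all real $k_1$ in some open interval, the linearised problem has a solution $e^{ik_1x+\eta y+\omega t}$ with $\mathrm{Re}\,\eta<0$.

\begin{prop}\label{lin}
The coefficient of an admissible condition satisfies
\begin{equation}\label{cocycle}
R(p,s)R(s,r)=R(p,r)
\end{equation}
if and only if $R=f(p)/f(r)$ for an even or odd rational function $f\ne0$. Every such $f$ occurs, and $R$ determines $f$ up to a constant factor. Moreover:
\begin{enumerate}
\item[(a)] $\ell$ is free of time derivatives if and only if $f$ is a multiple of $1$, $p$ or $1/p$. In these cases $\ell$ is proportional to $h$, $h+g_{xx}$ or $h-g_{xx}$ respectively.
\item[(b)] There are no surface waves if and only if $f$ is a polynomial with only real zeros.
\end{enumerate}
\end{prop}

\begin{proof}
If \eqref{cocycle} holds, take $f(p)=R(p,r_0)$ for a generic $r_0\in\C$. Then $R=f(p)/f(r)$. By \eqref{unit}, $f(p)/f(-p)$ is constant, so it equals $\pm1$. The converse and the uniqueness of $f$ are clear.

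Given $f$, write $f=f_1/f_2$ in lowest terms. Each of $f_1,f_2$ is even or odd. Let $\delta=1$ if $f$ is even and $\delta=0$ if $f$ is odd. Define $A\eta$ and $B$ as the odd and the even part in $a$ of
\begin{equation}\label{AB}
A\eta+B=a^\delta f_1(p)f_2(r).
\end{equation}
Then $A\eta-B=a^\delta f_1(r)f_2(p)$, so $R=f(p)/f(r)$. The greatest common divisor of these two polynomials in $\C(\xi)[a]$ is $a^\delta$. Hence $A$ and $B$, which are polynomials in $a^2$, are coprime.

They are independent of $\omega$ exactly when \eqref{AB} has degree at most one in $a$. This gives (a).

A surface wave is a zero of \eqref{AB} with $\xi=ik_1$ and $\mathrm{Re}\,\eta<0$. If $p$ is a zero of $f$, then $\mathrm{Re}\,\eta=k_1^2-2k_1\mathrm{Im}\,p$, which takes negative values exactly when $p$ is not real. If $r$ is a pole of $f$, then $\mathrm{Re}\,\eta=-k_1^2-2k_1\mathrm{Im}\,r$, which is negative for large $k_1$. This gives (b).
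\end{proof}

\section{The linearisable boundary conditions}\label{s3}

\subsection{The multi-wave solutions}

Let $(p_j,r_j)$, $1\le j\le N$, be indeterminates. Set $(p_j^+,r_j^+)=(p_j,r_j)$, $(p_j^-,r_j^-)=(-r_j,-p_j)$ and $\theta_j^\pm=\theta(p_j^\pm,r_j^\pm)$. For signs $\sigma,\sigma'$ put
\[
K_{ij}^{\sigma\sigma'}=\frac{(p_i^\sigma-p_j^{\sigma'})(r_i^\sigma-r_j^{\sigma'})}{(p_i^\sigma-r_j^{\sigma'})(r_i^\sigma-p_j^{\sigma'})}=K_{ij}^{-\sigma,-\sigma'} .
\]
We take the soliton solution of KPII \cite{MJD} formed by these $N$ waves and their mirror images, with amplitudes $\eps_jc_j^\pm$. We keep the terms of degree at most one in each $\eps_j$, i.e. we calculate modulo $\eps_1^2,\dots,\eps_N^2$. With $\eps_J=\prod_{j\in J}\eps_j$, this solution is
\begin{equation}\label{tau}
\begin{gathered}
q=2\px^2\log\tau,\qquad w=2\px\partial_y\log\tau,\\
\tau=\sum_{J\subset\{1,\dots,N\}}\eps_J\sum_{\sigma\in\{\pm\}^J}\ \prod_{j\in J}c_j^{\sigma_j}e^{\theta_j^{\sigma_j}}\prod_{\substack{i,j\in J\\ i<j}}K_{ij}^{\sigma_i\sigma_j}.
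\end{gathered}
\end{equation}
The amplitudes are its spectral data.

\begin{defn}\label{deflin}
An admissible condition is \emph{linearisable} if, for every $N$, it is satisfied by \eqref{tau} with $c_j^-=R(p_j,r_j)c_j^+$.
\end{defn}

This relation between the amplitudes is forced by the terms of first order. The definition asks that it should also suffice at all higher orders. When it does not, a further wave must be added to \eqref{tau}, so the boundary creates spectral data at new points.

\subsection{The classification}

\begin{theorem}\label{class}
The reflection coefficient of a linearisable condition is $f(p)/f(r)$, with $f\neq0$ rational and even or odd. Conversely, for every such $f$ there is a linearisable condition with this coefficient, and it is unique up to equivalence.
\end{theorem}

\begin{proof}
Fix an admissible linear part. After rescaling the $\eps_j$ we may take
\begin{equation}\label{norm}
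c^\pm=\frac1{4\xi^2}\Big(A\mp\frac B\eta\Big)
\end{equation}
for each wave. The first order boundary amplitudes are then $g=A$ and $h=-B$, that is, $\ell=0$ and $z=1$.

\emph{Reduction to the absence of poles.} Suppose that $\F_2,\dots,\F_{N-1}$ are given. Evaluate
\begin{equation}\label{trunc}
\ell-\F_2[z]-\dots-\F_{N-1}[z]
\end{equation}
on \eqref{tau}, and let $\Phi_N$ be the coefficient of $\eps_1\cdots\eps_N$, without its exponential factor. The corresponding coefficient of $\F_N[z]$ is the symbol of $\F_N$, and terms of higher degree contribute nothing. Thus \eqref{nf} is linearisable if and only if
\begin{equation}\label{rec}
\text{the symbol of }\F_N\text{ equals }\Phi_N\text{ for all }N\ge2 .
\end{equation}
This determines $\F$ recursively and proves uniqueness.

The possible symbols are the elements of $\C(\xi_1,\dots,\xi_N)[a_1^2,\dots,a_N^2]$ that are symmetric under permutations of the waves. Now $\Phi_N$ is symmetric. It is also even in each $a_j$, because $a_j\mapsto-a_j$ exchanges $(c_j^+,\theta_j^+)$ with $(c_j^-,\theta_j^-)$ and leaves $\tau$ unchanged. Therefore $\Phi_N$ is a possible symbol exactly when it has no poles as a function of $a_1,\dots,a_N$ over $\C(\xi_1,\dots,\xi_N)$.

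Each term of $\Phi_N$ contains one factor $c_j^\pm$ for each $j$, and at most one factor $K_{ij}^{\sigma\sigma'}$ for each pair $i<j$. Its other factors are polynomial in the $a_j$. So the poles are simple, and they lie on the hyperplanes $a_j=0$ and $p_i^\sigma=r_j^{\sigma'}$, $i\ne j$. A function that is even in $a_j$ has no simple pole at $a_j=0$. The symmetries of $\Phi_N$ map all the other hyperplanes to $p_1=r_2$. Hence only one residue has to be computed.

\emph{The residue.} The factors singular at $p_1=r_2$ are $K_{12}^{++}=K_{12}^{--}$. Their residue with respect to $p_1-r_2$ is
\[
\varrho=\frac{(p_1-p_2)(r_1-r_2)}{r_1-p_2}\ne0 .
\]
On this hyperplane define a fused wave by $(p_0,r_0)=(p_2,r_1)$ and $c_0^\pm=c_1^\pm c_2^\pm$. Direct substitution gives
\[
\theta_1^\sigma+\theta_2^\sigma=\theta_0^\sigma,\qquad K_{1j}^{\sigma\sigma'}K_{2j}^{\sigma\sigma'}=K_{0j}^{\sigma\sigma'}\quad(j\ge3).
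\]
Let $\tau'$ be the function \eqref{tau} for the $N-1$ waves $0,3,\dots,N$, whose parameters are still algebraically independent. These identities say that the residue of $\tau$ is $\varrho\,\eps_1\eps_2\,\partial\tau'/\partial\eps_0$.

A singular term of $\Phi_N$ takes both $\eps_1$ and $\eps_2$ from a single monomial of $\tau$, and its remaining monomials involve only the waves $3,\dots,N$. Consequently,
\begin{equation}\label{res}
\operatorname{Res}\Phi_N=\varrho\times\big(\text{coefficient of }\eps_0\eps_3\cdots\eps_N\text{ in \eqref{trunc}, evaluated on }\tau'\big).
\end{equation}

\emph{Necessity.} For $N=2$, the right side of \eqref{res} vanishes exactly when the fused wave satisfies $\ell=0$. This means $c_0^-=R(p_0,r_0)c_0^+$, or
\[
R(p_2,s)R(s,r_1)=R(p_2,r_1),\qquad s=p_1=r_2 .
\]
This is \eqref{cocycle}, and proposition \ref{lin} gives the form of $R$.

\emph{Sufficiency.} Given $f$, take the linear part from proposition \ref{lin}. Suppose that $\F_2,\dots,\F_{N-1}$ satisfy \eqref{rec}. By \eqref{cocycle}, $\tau'$ is a solution with $N-1$ waves, all of which obey the reflection law. So \eqref{trunc} vanishes on $\tau'$. By \eqref{res}, $\Phi_N$ has no poles, and \eqref{rec} defines $\F_N$. The result follows by induction.
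\end{proof}

\subsection{The higher symmetries}

A standard test for the integrability of a boundary condition is its compatibility with a higher flow \cite{AGGH}. We recall that the $d$-th flow of the KP hierarchy expresses $q_{t_d}$ through $q$ by means of products, $\px^{\pm1}$ and $\partial_y$. It is solved by \eqref{tau} when $(p^d-r^d)t_d$ is added to each phase \cite{MJD}.

For odd $d$, the quantity $\Omega=p^d-r^d$ is even in $a$. It is an element $\Omega(\xi,\omega)$ of $\C(\xi)[\omega]$, of degree $(d-1)/2$. After eliminating the higher $y$-derivatives, $g_{t_d}$ and $h_{t_d}$ become functionals with linear parts $\Omega g$ and $\Omega h$. In the unknowns $\Psi=\ell-\F[z]$ and $z$ we therefore have
\begin{equation}\label{flow}
\Psi_{t_d}=\Omega\Psi+\mathcal N[\Psi,z],
\end{equation}
where $\mathcal N$ starts at degree two. The condition $\Psi=0$ is \emph{compatible} with the flow if $\mathcal N[0,z]=0$.

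\begin{prop}\label{symm}
Let $d\ge5$ be odd. An admissible condition is compatible with the $d$-th flow if and only if it is linearisable.
\end{prop}

\begin{proof}
Evaluate \eqref{flow} on \eqref{tau}, with the amplitudes \eqref{norm}. Let $\Psi_J$ be the coefficient of $\eps_J$ in $\Psi$. It vanishes for $|J|=1$.

Assume compatibility, and suppose that $\Psi_J=0$ whenever $|J|<N$. Every term of $\mathcal N$ contains $\Psi$ and at least one other factor. So for $|J|=N$ we get
\[
\Big[\sum_{j\in J}\Omega(\xi_j,\omega_j)-\Omega\Big(\sum_{j\in J}\xi_j,\sum_{j\in J}\omega_j\Big)\Big]\Psi_J=0 .
\]
As $\Omega$ has degree at least two in $\omega$, the bracket contains mixed monomials in the $\omega_j$ and is nonzero. Hence $\Psi_J=0$, and by induction the condition is linearisable.

Conversely, if the condition is linearisable, then $\mathcal N[0,z]$ vanishes on all these solutions. If it had a lowest nonzero term, of degree $N$, the symbol of that term would be the coefficient of $\eps_1\cdots\eps_N$, which is zero.
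\end{proof}

\subsection{The polynomial case}

For polynomial $f$ the condition has a closed form. We write $(q,w)\xrightarrow{\,s\,}(\tilde q,\tilde w)$ if
\begin{equation}\label{step}
\begin{gathered}
\tilde q=q+2s_x,\qquad \tilde w=w+2(s_x+s^2+q)_x,\\
s_t+\big(4s_{xx}+12ss_x+4s^3+6qs+3q_x+3w\big)_x=0 .
\end{gathered}
\end{equation}
Comparing coefficients shows that \eqref{step} is equivalent to
\begin{equation}\label{inter}
(\partial_t+M[\tilde q,\tilde w])(\px-s)=(\px-s)(\partial_t+M[q,w]).
\end{equation}
Since $M[q,w]^*=-M[q,-w]$, it is also equivalent to $(\tilde q,-\tilde w)\xrightarrow{-s}(q,-w)$.

We use the classical Darboux transformation \cite{MS}: if $(q,w)$ solves \eqref{kp}, $\psi$ is a nonvanishing solution of \eqref{lax} and $s=\psi_x/\psi$, then $(\tilde q,\tilde w)=(q+2s_x,w+2s_y)$ solves \eqref{kp}, and \eqref{step} holds for each $y$.

Let $f$ be an even or odd polynomial, with its zeros ordered so that
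\begin{equation}\label{f}
f(p)=\prod_{j=1}^n(p-\kappa_j),\qquad \kappa_{n+1-j}=-\kappa_j .
\end{equation}
Let $w_0=w|_{y=0}=\px^{-1}h$. We introduce boundary fields $b_j(x,t)$ and impose, on $y=0$,
\begin{equation}\label{bc}
\begin{gathered}
(g,w_0)=(g_0,w_0)\xrightarrow{s_1}(g_1,w_1)\xrightarrow{s_2}\cdots\xrightarrow{s_n}(g_n,w_n)=(g,-w_0),\\
s_j=\kappa_j+b_j,\qquad b_{n+1-j}=-b_j .
\end{gathered}
\end{equation}
Reversing the arrows one at a time, we find
\begin{equation}\label{pal}
g_{n-j}=g_j,\qquad w_{n-j}=-w_j .
\end{equation}
So the second half of the chain repeats the first, and \eqref{bc} consists of $m=\lfloor n/2\rfloor$ evolution equations for $b_1,\dots,b_m$ and one constraint. For $n=0$ it reads $w_0=0$, and for $n=1$ it reads $w_0+g_x=0$.

\begin{prop}\label{poly}
Eliminating the boundary fields from \eqref{bc} gives the linearisable condition that belongs to $f$. It is a polynomial expression in $g$, $h$, $\partial_t$ and $\px^{\pm1}$.
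\end{prop}

\begin{proof}
Put $P=(\px-s_n)\cdots(\px-s_1)$ and $M=M[g,w_0]$. Then $P^*=(-1)^nP$, so
\[
P=f(\px)+\tfrac12\sum_{j=1}^m\big(e_j\px^{n-2j}+\px^{n-2j}\circ e_j\big)
\]
for some functions $e_j$. By \eqref{inter},
\begin{equation}\label{P}
P_t-M^*P-PM=0 ,
\end{equation}
which is a conjugation of the type introduced in \cite{HG}. Set $e_{m+1}=0$. The coefficients of $\px^n,\px^{n-2},\dots,\px^{n-2m}$ in \eqref{P} give
\[
12\,\px e_1=6ng_x+6w_0,\qquad 12\,\px e_{j+1}=-\partial_te_j+\cdots\quad(1\le j\le m).
\]
The dots stand for a polynomial in $g$, $w_0$, $e_1,\dots,e_j$, $\partial_te_1,\dots,\partial_te_{j-1}$ and their $x$-derivatives. The first $m$ of these $m+1$ equations determine $e_1,\dots,e_m$. The last one is then a condition $\G_f[g,h]=0$. In its linear part, $A$ has degree $m$ in $\omega$, and $B$ has degree at most $m$.

We check that \eqref{tau}, with $c^+=f(r)$ and $c^-=f(p)$, satisfies \eqref{bc}. Let $\pi_j(p)=\prod_{i\le j}(p-\kappa_i)$. Define $\tau_j$ by multiplying each amplitude $c^\sigma$ by $\pi_j(p^\sigma)/\pi_j(r^\sigma)$. By Sato's formula \cite{MJD},
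\[
\psi_j=e^{\kappa_jx+\kappa_j^2y-4\kappa_j^3t}\,\tau_j/\tau_{j-1}
\]
solves the Lax pair of $\tau_{j-1}$. Thus $\tau_0,\dots,\tau_n$ form a chain of Darboux transformations. The identity $f(p)=(-1)^{n-j}\pi_j(p)\pi_{n-j}(-p)$ shows that the $+$ amplitudes of $\tau_j$ equal the $-$ amplitudes of $\tau_{n-j}$. Hence $\tau_{n-j}(x,y,t)=\tau_j(x,-y,t)$, and \eqref{bc} follows on setting $y=0$.

So $\G_f$ vanishes on these solutions. At first order this says $(A\eta+B)f(r)=(A\eta-B)f(p)$. The polynomials $A\eta\pm B$ have degree $2m+1\le n+1$ in $a$, and $f(p)$, $f(r)$ are coprime. Hence the greatest common divisor of $A\eta\pm B$ has degree at most one, so $A$ and $B$ are coprime. Therefore $\G_f$ is admissible and linearisable, with $R=f(p)/f(r)$.
\end{proof}

For example, $f=p^2-\kappa^2$ couples KPII to an equation of KdV type on the boundary:
\[
w_0=2(e-g)_x,\qquad e_t-2e_{xxx}+3g_{xxx}+6ge_x-6(e-\kappa^2)w_0=0 .
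\]

The substitution $h\mapsto-h$ preserves linearisability and replaces $f$ by $1/f$. Combining this with theorem \ref{class} and propositions \ref{lin} and \ref{poly}, we obtain the following.

\begin{cor}
Up to equivalence, the linearisable conditions without time derivatives are
\[
q_y=0,\qquad q_y+q_{xx}=0,\qquad q_y-q_{xx}=0 .
\]
The Dirichlet condition and the Robin conditions $q_y=\gamma q$, $\gamma\ne0$, are not linearisable, whatever nonlinear terms are added to them.
\end{cor}

\section{The KPII equation}\label{s4}

We now let $f$ be given by \eqref{f} with all $\kappa_j$ real. By proposition \ref{lin}, this covers every linearisable condition without surface waves.

A solution of \eqref{kp} on $\HH$ or on $\R^2$ is called \emph{regular} if $q=u_x$ and $w=u_y$ with $u\in C^1(\R;H^\infty)$. A \emph{regular solution of the IBV problem} is a regular solution on $\HH$, together with fields $b_j\in C^1(\R;H^\infty(\R))$, such that \eqref{bc} holds and
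\[
q|_{t=0}=q_0,\qquad b_j|_{t=0}=0 .
\]
Thus the boundary is initially at rest. For $n\le1$ there are no nonzero boundary fields.

\subsection{The direct problem}

For $\kappa\in\R$, the substitution $\psi=\mu\,e^{\kappa x+\kappa^2y-4\kappa^3t}$ turns the first Lax equation into
\begin{equation}\label{heat}
\mu_y=\mu_{xx}+2\kappa\mu_x+q\mu .
\end{equation}
If $\mu>0$, then $v=\mu_x/\mu$ solves the forced Burgers equation
\begin{equation}\label{burg}
v_y=v_{xx}+2\kappa v_x+(v^2)_x+q_x .
\end{equation}
With $\tilde q=q+2v_x$, multiplication by $v$ gives
\begin{equation}\label{en}
2\frac{d}{dy}\int v^2\,dx=\int(q^2-\tilde q^{\,2})\,dx .
\end{equation}

\begin{prop}\label{D}
Let $q\in L^2(\HH)$. Equation \eqref{heat} with $\mu(x,0)=1$ has a unique solution such that $\mu-1\in C([0,Y];H^1)\cap L^2(0,Y;H^2)$ for all $Y$, and this solution is positive. The map
\[
D_\kappa q=q+2\px^2\log\mu
\]
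is continuous on $L^2(\HH)$, and $\|D_\kappa q\|_2=\|q\|_2$. It maps $L^2(\HH)\cap L^{3/2}(\HH)$ into itself.
\end{prop}

\begin{proof}
The shear $x\mapsto x+2\kappa y$ reduces the proof to $\kappa=0$. Since $\|q(\mu-1)\|_2\le\|q\|_2\|\mu-1\|_\infty$, the contraction principle applies on thin strips where $\|q\|_2$ is small. This gives existence, uniqueness and continuous dependence on each strip $0<y<Y$.

Let $\Gamma F$ denote the solution of $\chi_y=\chi_{xx}+F$ with zero initial value. For $q\in C_c^\infty$ we have $\mu>0$ and
\[
\log\mu=\Gamma(q+v^2)\ge\Gamma q\ge-C_Y\|q\|_2\qquad(0<y<Y).
\]
By continuity this lower bound holds for all $q\in L^2$. Hence \eqref{burg} holds in $L^2(0,Y;H^{-1})$, and $D_\kappa$ is continuous into $L^2$ of each strip.

\emph{The norm.} By \eqref{en},
\begin{equation}\label{en2}
2\|v(\cdot,Y)\|_2^2+\|D_\kappa q\|_{L^2(0<y<Y)}^2=\|q\|_{L^2(0<y<Y)}^2 .
\end{equation}
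So $v\in L^\infty_yL^2_x$ and $v_x\in L^2(\HH)$. We must show that $\|v(\cdot,Y)\|_2\to0$ as $Y\to\infty$.

There are $y_k\to\infty$ with $\|v_x(\cdot,y_k)\|_2\to0$, and hence $\|v(\cdot,y_k)\|_\infty\to0$. Choose functions $\Lambda_\delta\in C^2(\R)$ that vanish on $[-\delta,\delta]$, satisfy $0\le\Lambda_\delta''\le2$, and tend to $v^2$ as $\delta\to0$. By \eqref{burg},
\[
\frac d{dy}\int\Lambda_\delta(v)\,dx=-\int\Lambda_\delta''(v)\,v_x(v_x+q)\,dx .
\]
For large $k$ we have $\Lambda_\delta(v(\cdot,y_k))=0$. Integrating from $Y$ to $y_k$, and then letting $\delta\to0$, we get
\[
\|v(\cdot,Y)\|_2^2\le2\iint_{y>Y}|v_x|\,|v_x+q|\,dx\,dy\longrightarrow0 .
\]
Now \eqref{en2} gives $\|D_\kappa q\|_2=\|q\|_2$. Convergence on every strip, together with convergence of the norms, gives continuity in $L^2(\HH)$.

\emph{The space $L^{3/2}$.} We use the standard parabolic estimate \cite{LSU}
\begin{equation}\label{par}
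\|\px\Gamma F\|_3+\|\px^2\Gamma F\|_{3/2}\le C_0\|F\|_{3/2}.
\end{equation}
Since $v_x=\px^2\Gamma(q+v^2)$, it is enough to show that $v\in L^3(\HH)$. On each strip, $v\in L^2\cap L^6$.

Choose $Y$ so that $\delta=\|q\|_{L^{3/2}(y>Y)}\le1/(8C_0^2)$. From now on $\Gamma$ starts at $y=Y$. Let $\mu^\sharp$ solve \eqref{heat} for $y>Y$ with $\mu^\sharp(x,Y)=1$, and let $v^\sharp=\mu^\sharp_x/\mu^\sharp$. Then $v^\sharp=\px\Gamma(q+(v^\sharp)^2)$. Estimate \eqref{par} and a continuity argument on growing strips give $\|v^\sharp\|_{L^3(y>Y)}\le2C_0\delta$.

The quotient $\rho=\mu/\mu^\sharp$ solves the linear equation $\rho_y=\rho_{xx}+2v^\sharp\rho_x$. Let $c=\inf\mu(\cdot,Y)\in(0,1]$. Multiplying by $(c-\rho)_+$ and using $v^\sharp\in L^2_{y,\mathrm{loc}}L^\infty_x$, Gronwall's inequality gives $\rho\ge c$. Moreover,
\[
\rho_x=\px e^{(y-Y)\px^2}\big(\mu(\cdot,Y)-1\big)+2\px\Gamma(v^\sharp\rho_x).
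\]
The first term lies in $L^2\cap L^6$ on $y>Y$, because $\mu(\cdot,Y)-1\in H^1$. On any strip $Y<y<Y'$, the $L^3$ norm of the second term is at most $\frac12\|\rho_x\|_3$. Hence $\rho_x\in L^3(y>Y)$, and the same is true of $v=v^\sharp+\rho_x/\rho$.
\end{proof}

Next we bring in the time variable.

\begin{prop}\label{jost}
Let $I=(0,\infty)$ or $I=\R$, and let $q=u_x$ with $u\in H^\infty(\R\times I)$. If $I=(0,\infty)$, prescribe $\mu(\cdot,0)=e^\beta$ with $\beta\in H^\infty(\R)$. If $I=\R$, prescribe $\|\mu(\cdot,y)-1\|_2\to0$ as $y\to-\infty$.
\begin{enumerate}
\item[(a)] Equation \eqref{heat} has a unique solution with $\mu-1\in C_b(\bar I;L^2)$ and $\nabla\mu\in H^\infty(\R\times I)$. It satisfies $\inf\mu>0$, and $\|\mu(\cdot,y)-1\|_2\to0$ as $y\to+\infty$.
\item[(b)] Let $q$ be a regular solution. If $I=(0,\infty)$, assume that $\beta\in C^1(\R;H^\infty)$ and that $\psi$ satisfies the second Lax equation on $y=0$. Then $\psi$ solves \eqref{lax} everywhere, and $u+2\mu_x/\mu$ defines a regular solution.
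\end{enumerate}
\end{prop}

\begin{proof}
Consider $\nu_y=\nu_{xx}+2\kappa\nu_x+u_x\nu+\px F_1+F_2$, with $F_1\in L^2$ and $F_2\in L^1_yL^2_x$. Since $\int u_x\nu^2dx=-2\int u\nu\nu_xdx$, we have, with norms taken in $x$,
\[
\frac d{dy}\|\nu\|_2^2+\|\nu_x\|_2^2\le8\|u\|_\infty^2\|\nu\|_2^2+2\|F_1\|_2^2+2\|F_2\|_2\|\nu\|_2 .
\]
The function $\|u\|_\infty^2$ is integrable in $y$. So this linear problem, with an $L^2$ datum at $y=0$ or the zero datum at $y=-\infty$, is well posed in the class $\nu\in C_b(\bar I;L^2)$, $\nu_x\in L^2$.

Apply this to $\nu=\mu-1$, with $F_1=u$. The equations for the $x$-derivatives of $\nu$ have sources of the same type, and the $y$-derivatives are found from \eqref{heat}. Thus $\nabla\mu\in H^\infty$.

Next, $\nu$ solves the free heat equation with drift and with the source $\px(u\mu)-u\nu_x\in\px L^2+L^1_yL^2_x$. Approximating the source by sources with bounded support in $y$ shows that $\|\nu(\cdot,y)\|_2\to0$ as $y\to\infty$. So $\mu\to1$ uniformly in $x$ at each infinite end of $I$, and the maximum principle gives $\inf\mu>0$.

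For (b), the same estimates applied to difference quotients show that $\mu$ is $C^1$ in $t$ with values in the class of (a). By \eqref{kp}, the two Lax operators commute. Therefore
\[
\zeta=e^{-\kappa x-\kappa^2y+4\kappa^3t}\,(\psi_t+M[q,w]\psi)
\]
solves \eqref{heat}. It lies in the above uniqueness class and has zero datum, so $\zeta=0$. The Darboux transformation gives the last assertion.
\end{proof}

We also need two elementary facts about the whole plane. Call a solution on $\R^2$ \emph{piecewise regular} if it is regular on $y>0$ and on $y<0$, and the traces of $Q$ and of $W$ from the two sides agree. Here $(Q,W)$ plays the role of $(q,w)$.

\begin{prop}\label{plane}
(a) If $Q^0=\Theta_{xx}$ with $\nabla\Theta\in H^\infty(\R^2)$, then $\SSS(t)Q^0$ is regular.

(b) Two piecewise regular solutions with the same initial value coincide.
\end{prop}

\begin{proof}
(a) Let $Q=\SSS(t)Q^0$ and
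\[
U(t)=\SSS_0(t)\Theta_x-3\int_0^t\SSS_0(t')\,Q^2(t-t')\,dt' .
\]
Then $U\in C(\R;H^\infty)$, and $U_x=Q$ by the Duhamel equation. Hence \eqref{kp} holds with $W=U_y$, and $Q\in C^1(\R;H^\infty)$. So the integral is $C^1$ in $t$. The first term is also $C^1$, with derivative $-\SSS_0(t)(\Theta_{xxxx}+3\Theta_{yy})$.

(b) Let $\Delta=Q-Q'$ and $Z=W-W'$. The contributions from the two sides of $y=0$ cancel, so $\iint\Delta Z_y=-\iint Z_xZ=0$. Therefore $\frac d{dt}\|\Delta\|_2^2=-3\iint(Q+Q')_x\Delta^2$, and Gronwall's inequality applies.
\end{proof}

\subsection{The solution of the initial-boundary value problem}

For $q_0\in L^2(\HH)$, let $q^{(0)}=q_0$ and $q^{(j)}=D_{\kappa_j}q^{(j-1)}$. Define
\begin{equation}\label{ext}
Q_j^0(x,y)=\begin{cases}q^{(j)}(x,y),&y>0,\\ q^{(n-j)}(x,-y),&y<0,\end{cases}\qquad 0\le j\le n,
\end{equation}
and set $\E q_0=Q_0^0$. By proposition \ref{D}, each $Q_j^0$ depends continuously on $q_0$ in $L^2$, and $\|Q_j^0\|_2^2=2\|q_0\|_2^2$.

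\begin{theorem}\label{global}
Let $f$ be an even or odd polynomial with real zeros. For $q_0\in L^2(\HH)$ define
\begin{equation}\label{sol}
q(t)=\big(\SSS(t)\,\E q_0\big)\big|_{\HH},\qquad t\in\R .
\end{equation}
\begin{enumerate}
\item[(a)] If $q_0$ lies in the dense subspace $\px^2C_c^\infty(\HH)$, then the IBV problem has exactly one regular solution. It is given by \eqref{sol}, and
\begin{equation}\label{mass}
\|q(t)\|_{L^2(\HH)}^2+\sum_{j=1}^n\|b_j(t)\|_{L^2(\R)}^2=\|q_0\|_{L^2(\HH)}^2 .
\end{equation}
\item[(b)] For every $T$, formula \eqref{sol} is the unique continuous extension of this solution map to a map $L^2(\HH)\to C([-T,T];L^2(\HH))$.
\item[(c)] For the conditions $q_y=0$ and $q_y+q_{xx}=0$ we have $\E q(t)=\SSS(t)\E q_0$. Thus these problems generate groups of norm preserving homeomorphisms of $L^2(\HH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $q_0\in\px^2C_c^\infty(\HH)$, and let $\mu_j=e^{\phi_j}$ be the solution of \eqref{heat} that defines $q^{(j)}$. By induction and proposition \ref{jost}(a), $\nabla\phi_j\in H^\infty(\HH)$. Also, $\phi_j$ vanishes near $y=0$. So proposition \ref{plane}(a) applies to every $Q_j^0$. The solutions $Q_j=\px U_j=\SSS(t)Q_j^0$ are therefore regular, and \eqref{ext} gives
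\begin{equation}\label{mirror}
U_{n-j}(x,y,t)=U_j(x,-y,t).
\end{equation}

We claim that $Q_j$ is a Darboux transform of $Q_{j-1}$. Put $i=n+1-j$, so that $\kappa_i=-\kappa_j$. Let $\phi=\phi_j$ for $y>0$, and $\phi(x,y)=-\phi_i(x,-y)$ for $y<0$. Since $q^{(i-1)}=q^{(i)}-2\px^2\phi_i$, equation \eqref{heat} for $\mu_i$ reads
\[
\partial_y\phi_i=-\px^2\phi_i+2\kappa_i\px\phi_i+(\px\phi_i)^2+q^{(i)} .
\]
Hence, on the whole plane,
\[
\phi_y=\phi_{xx}+2\kappa_j\phi_x+\phi_x^2+Q^0_{j-1},\qquad Q_j^0=Q_{j-1}^0+2\phi_{xx}.
\]
Moreover $\|e^{\phi(\cdot,y)}-1\|_2\to0$ as $y\to-\infty$. So $e^\phi$ is the solution given by proposition \ref{jost}(a) for $Q_{j-1}^0$ and $I=\R$.

By proposition \ref{jost}(b), the Darboux transform of $Q_{j-1}(t)$ at $\kappa_j$ is a regular solution. Its initial value is $Q_j^0$, so it equals $Q_j(t)$ by proposition \ref{plane}(b). Thus $U_j=U_{j-1}+2V_j$, where $V_j$ solves \eqref{burg} with $q=Q_{j-1}$ and $\kappa=\kappa_j$.

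Equation \eqref{mirror} now gives $V_{n+1-j}(x,y,t)=-V_j(x,-y,t)$. On $y=0$ it also gives $Q_n=Q_0$ and $\partial_yU_n=-\partial_yU_0$. This is \eqref{bc}, with $b_j=V_j|_{y=0}$. These fields vanish at $t=0$.

Integrating \eqref{en} over $y>0$ yields $\|Q_j\|_{L^2(\HH)}^2=\|Q_{j-1}\|_{L^2(\HH)}^2+2\|b_j\|_2^2$. On the other hand,
\[
\|Q_0\|_{L^2(\HH)}^2+\|Q_n\|_{L^2(\HH)}^2=\|Q_0\|^2_{L^2(\R^2)}=2\|q_0\|_2^2 .
\]
Together these give \eqref{mass}.

\emph{Uniqueness.} Let $(q,b_1,\dots,b_n)$ be any regular solution of the IBV problem. Define
\[
\beta_j=-\int_0^t\Big(4\px^2s_j+12s_j\px s_j+4(s_j^3-\kappa_j^3)+6g_{j-1}s_j+3\px g_{j-1}+3w_{j-1}\Big)dt' .
\]
Then $\beta_j\in C^1(\R;H^\infty)$, and $\px\beta_j=b_j$ by \eqref{step}. The function $e^{\kappa_jx-4\kappa_j^3t+\beta_j}$ is annihilated by $\partial_t+M[g_{j-1},w_{j-1}]$.

Apply proposition \ref{jost}(b) on $\HH$ successively with $\beta_1,\dots,\beta_n$. This produces regular solutions $q^{(j)}(t)$ on $\HH$, with traces $(g_j,w_j)$ and initial values $q^{(j)}$. By \eqref{pal}, joining $q^{(j)}(t)$ to the mirror image of $q^{(n-j)}(t)$ gives a piecewise regular solution with initial value $Q_j^0$. By proposition \ref{plane}(b) it equals $Q_j$. This determines $q$ and all the $b_j$.

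\emph{Parts (b) and (c).} Part (b) follows from the continuity of $\E$ and of $\SSS(t)$. Part (c) is clear for $n=0$. For $n=1$ and regular solutions we have $b_1=0$, so the function $\mu$ that transforms $Q_0(t)$ into $Q_1(t)$ equals $1$ on $y=0$. Hence $Q_1(t)|_\HH=D_0q(t)$, and \eqref{mirror} gives $Q_0(t)=\E q(t)$. This identity extends to all of $L^2(\HH)$ by continuity.
\end{proof}

\begin{remark}
Formula \eqref{sol} contains no unknown boundary value, and $\E q_0$ is found from $q_0$ by solving $n$ linear equations in succession. No smallness is required at any stage.
\end{remark}

\begin{remark}
Linearisable conditions with surface waves can allow blow-up. Let $\chi$ solve $\chi_y=\chi_{xx}$ and $\chi_t=-4\chi_{xxx}$, with $\chi(\cdot,0,0)-1$ a Schwartz function. While $\chi>0$, the function $q=2\px^2\log\chi$ is a Darboux transform of zero. With $s=(\chi_x/\chi)|_{y=0}$ we have
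\[
(g,-w_0)\xrightarrow{-s}(0,0)\xrightarrow{\,s\,}(g,w_0),
\]
which is the condition for $f=p^{-2}$, here with nonzero initial boundary fields. Since the Airy flow is dispersive and reversible, $\chi|_{y=0}$ can be positive at $t=0$ and first vanish at a time $T>0$. Then $\|q(t)\|_2^2=2\|s(t)\|_2^2\to\infty$ as $t\uparrow T$, by \eqref{en} and Fatou's lemma.
\end{remark}

\subsection{The large $t$ asymptotics}\label{sas}

\begin{theorem}\label{asym}
Let $f$ be as in theorem \ref{global}, and let $q_0\in L^2(\HH)\cap L^{3/2}(\HH)$. There is a real $F\in L^2(\R^2)$ such that
\begin{equation}\label{law}
\hat F(k_1,-k_2)=\frac{f(p)}{f(\bar p)}\,\hat F(k_1,k_2),\qquad p=\frac12\Big(\frac{k_2}{k_1}+ik_1\Big),
\end{equation}
and $\|q(t)-\SSS_0(t)F\|_{L^2(\HH)}\to0$ both as $t\to+\infty$ and as $t\to-\infty$. Explicitly, with an error that tends to zero in $L^2(\HH)$,
\begin{equation}\label{formula}
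q\simeq\frac1{3|t|}\,\mathrm{Re}\Big[e^{-2itk_1^3}\hat F(k_1,k_2)\Big],\qquad k_1=\sqrt{-\frac x{3t}-\frac{y^2}{36t^2}},\quad k_2=\frac{k_1y}{6t},
\end{equation}
where the right side is taken to be zero if the radicand is negative. Moreover, $\|q(t)\|_2\to\|q_0\|_2$.
\end{theorem}

\begin{proof}
By proposition \ref{D}, every $Q_j^0$ lies in $L^2\cap L^{3/2}$. Chen's theorem gives functions $F_j$ with $\|Q_j(t)-\SSS_0(t)F_j\|_2\to0$ as $t\to\pm\infty$, where $Q_j(t)=\SSS(t)Q_j^0$. Set $F=F_0$. By \eqref{ext}, $F_n(x,y)=F(x,-y)$.

To relate $F_j$ to $F_{j-1}$, let $L_j^\pm=\partial_y\pm\px^2-2\kappa_j\px$. For the data of theorem \ref{global}(a), equation \eqref{burg} gives
\[
L_j^-Q_j-L_j^+Q_{j-1}=4\px(V_j\,\px V_j).
\]
Both $\|\px V_j\|_2$ and, by \eqref{en}, $\sup_y\|V_j(\cdot,y)\|_2$ are at most $C\|q_0\|_2$. Hence $\|V_j\|_6\le C\|q_0\|_2$. By H\"older's inequality, for every Schwartz function $\varphi$ and every $t$,
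\begin{equation}\label{weak}
\big|\langle L_j^-Q_j(t)-L_j^+Q_{j-1}(t),\varphi\rangle\big|\le C\|q_0\|_2^2\,\|\varphi_x\|_3 .
\end{equation}
By continuity, \eqref{weak} holds for all $q_0\in L^2(\HH)$.

Take $\varphi=\SSS_0(t)\varphi_0$ with $\hat\varphi_0\in C_c^\infty(\{k_1\ne0\})$. The phase $k_1^3-3k_2^2/k_1$ has Hessian determinant $-36$. Thus $\|\varphi_x\|_\infty=O(|t|^{-1})$, and so $\|\varphi_x\|_3=O(|t|^{-1/3})$. Letting $t\to\infty$ in \eqref{weak}, we obtain the Fourier transform of the identity $L_j^-F_j=L_j^+F_{j-1}$ on $k_1\neq0$. The symbols of $L_j^+$ and $L_j^-$ are $2ik_1(p-\kappa_j)$ and $2ik_1(\bar p-\kappa_j)$. Therefore
\[
\hat F_j=\frac{p-\kappa_j}{\bar p-\kappa_j}\,\hat F_{j-1}.
\]
The product of these relations is \eqref{law}.

For $\hat F\in C_c^\infty(\{k_1\neq0\})$, formula \eqref{formula} for $\SSS_0(t)F$ is the method of stationary phase. The two critical points are $\pm(k_1,k_2)$, the Hessian has signature zero, and the critical values are $\mp2tk_1^3$. The change of variables from $(k_1,k_2)$ to $(x,y)$ has Jacobian $36t^2$. So the right side of \eqref{formula} is bounded in $L^2$ by $C\|F\|_2$, uniformly in $t$, and the formula extends to all $F\in L^2$ by density.

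The same change of variables and the Riemann-Lebesgue lemma show that $\|q(t)\|_2^2$ tends to twice the integral of $|\hat F|^2$ over one quadrant. By \eqref{law} and the reality of $F$, the four quadrants contribute equally. The limit is therefore $\frac12\|F\|_2^2=\|q_0\|_2^2$.
\end{proof}

\begin{remark}
Equation \eqref{law} is the reflection law \eqref{R} of the linearised problem. As $t\to-\infty$, formula \eqref{formula} involves $\hat F$ only for $k_2<0$, and as $t\to+\infty$ only for $k_2>0$. Hence the outgoing profile is the incoming one multiplied by the linear reflection coefficient, whatever the amplitude. In this way the algebraic property in definition \ref{deflin} holds for solutions of finite mass. By \eqref{mass}, the boundary fields of the regular solutions tend to zero in $L^2$.
\end{remark}

\section{Conclusion}

Among the admissible boundary conditions for KPII, the linearisable ones are parametrised by a single even or odd rational function. The only obstruction comes from the resonance of two line solitons, and once it vanishes the nonlinear terms of the condition exist and are unique. When there are no surface waves, the IBV problem is solved for data of any size, and localised data produce no coherent structures.

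We have not settled the following questions.
\begin{enumerate}
\item If $f$ has poles or nonreal zeros, we have constructed the boundary condition but have not solved the IBV problem for general data. If $f$ has both zeros and poles, the condition itself is obtained only as a formal series. For $q_y=q_{xx}$, the function $Q_1|_\HH$ of the case $f=p$ gives the solutions with data in the range of $D_0$. It remains to include the surface waves.
\item For $\deg f\ge2$ we have taken the boundary fields to vanish initially. The $L^2$ theory for other initial values of these fields is not treated here.
\item The Dirichlet problem is not linearisable, so the present method does not give the large $t$ behaviour of its large solutions.
\item Inhomogeneous conditions, conditions with variable coefficients and moving boundaries lie outside our classification.
\end{enumerate}

\begin{thebibliography}{99}\small
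\bibitem{ABF} M. J. Ablowitz, D. Bar Yaacov and A. S. Fokas, On the inverse scattering transform for the Kadomtsev-Petviashvili equation, Stud. Appl. Math. 69 (1983).
\bibitem{AGGH} V. Adler, B. G\"urel, M. G\"urses and I. Habibullin, Boundary conditions for integrable equations, J. Phys. A 30 (1997), 3505.
\bibitem{BT} R. F. Bikbaev and V. O. Tarasov, Initial-boundary value problem for the nonlinear Schr\"odinger equation, J. Phys. A 24 (1991).
\bibitem{Bo} J. Bourgain, On the Cauchy problem for the Kadomtsev-Petviashvili equation, Geom. Funct. Anal. 3 (1993), 315--341.
\bibitem{CCRZ} V. Caudrelier, N. Cramp\'e, E. Ragoucy and C. Zhang, Nonlinear Schr\"odinger equation on the half-line without a conserved number of solitons, arXiv:2206.13978.
\bibitem{Ch} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.
\bibitem{DP} P. Deift and J. Park, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data, Int. Math. Res. Not. (2011).
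\bibitem{DT} V. G. Dubrovsky and A. V. Topovsky, Multi-soliton solutions of KP equation with integrable boundary via $\bar\partial$-dressing method, arXiv:2003.01715.
\bibitem{Fo} A. S. Fokas, Integrable nonlinear evolution equations on the half-line, Comm. Math. Phys. 230 (2002), 1--39.
\bibitem{GZ} S. Ghoshal and A. Zamolodchikov, Boundary $S$ matrix and boundary state in two-dimensional integrable quantum field theory, Int. J. Mod. Phys. A 9 (1994).
\bibitem{GH} E. V. Gudkova and I. T. Habibullin, Kadomtsev-Petviashvili equation on the half-plane, Theoret. and Math. Phys. 140 (2004), 1086--1094.
\bibitem{Ha} I. T. Habibullin, Multidimensional integrable boundary problems, arXiv:nlin/0401028.
\bibitem{HG} I. T. Habibullin and E. V. Gudkova, Boundary conditions for multidimensional integrable equations, Funktsional. Anal. i Prilozhen. 38:2 (2004), 71--83.
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
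\bibitem{KM} C. E. Kenig and Y. Martel, Global well-posedness in the energy space for a modified KP II equation via the Miura transform, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, AMS, 1968.
\bibitem{MF} D. Mantzavinos and A. S. Fokas, The Kadomtsev-Petviashvili II equation on the half-plane, Physica D 240 (2011), 477--511.
\bibitem{MS} V. B. Matveev and M. A. Salle, Darboux Transformations and Solitons, Springer, 1991.
\bibitem{Mi} J. W. Miles, Resonantly interacting solitary waves, J. Fluid Mech. 79 (1977).
\bibitem{MJD} T. Miwa, M. Jimbo and E. Date, Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras, Cambridge University Press, 2000.
\bibitem{Po} L. Pompili, On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\R^2$, arXiv:2412.12530.
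\bibitem{Ve} V. L. Vereshchagin, Integrable boundary conditions for $(2+1)$-dimensional models of mathematical physics, Theoret. and Math. Phys. 171 (2012), 792--799.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980).
\end{thebibliography}

\end{document}
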